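# Vitali sets and the continuity of measurable homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Banakh's theorem that measurable homomorphisms from locally compact or Čech-complete groups to arbitrary topological groups are continuous. The main observation is that every subgroup of a topological group has an approximate transversal of type $F_\sigma$. With it, the Haar and Baire cases follow from Vitali's argument, and the universally measurable case follows without assuming Rosendal's theorem for Polish groups. The proof also removes the $\omega$-narrowness hypothesis in the Baire case, which answers a question of Banakh.

## 1. Introduction

A space is *Čech-complete* if it is homeomorphic to a $G_\delta$ subset of a compact Hausdorff space. Locally compact Hausdorff spaces and completely metrizable spaces are examples.

A set is *universally measurable* if it is measurable for the completion of every Radon probability measure. We call a subset of a locally compact group *Haar measurable* if its intersection with each compact set is measurable for the completed left Haar measure. This covers the usual conventions for groups that are not $\sigma$-compact. A map is *universally measurable*, *Haar measurable* or *BP-measurable* if preimages of open sets are universally measurable, are Haar measurable or have the Baire property, respectively.

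**Theorem.** *Let $h\colon G\to H$ be a homomorphism from a Hausdorff topological group to an arbitrary topological group. Then $h$ is continuous in each of the following cases:*

- **(a)** *$G$ is locally compact and $h$ is Haar measurable;*
- **(b)** *$G$ is Čech-complete and $h$ is BP-measurable;*
- **(c)** *$G$ is Čech-complete and $h$ is universally measurable.*

The converses are trivial. Borel measurable maps and universally BP-measurable maps (those whose restrictions to all closed sets are BP-measurable) are covered by (b).

### Previous results

Kleppner [Kl] proved (a) for locally compact $H$, and Kuznetsova [Ku] proved it for all $H$ under Martin's Axiom. Pettis's theorem [P] gives (b) for separable $H$. Rosendal [R2] proved (c) for Polish $G$ and $H$, solving a problem of Christensen.

Banakh [B, Theorems 1.1–1.4] proved (a) and (c) in full. He proved (b) when $h$ is universally BP-measurable or $G$ is $\omega$-narrow, that is, covered by countably many translates of each nonempty open set. He asked whether (b) holds in general [B, Problem 1.7].

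Banakh's is the only proof of all these results that I know. It uses:

- the theory of $K$-analytic spaces;
- the theorem on nonmeasurable unions of [BCGR] and its refinement in [BRZ];
- factorization and structure theorems, to pass to Polish groups;
- the lifting of Radon measures along perfect maps;
- Rosendal's theorem.

Rosendal and Suarez [RS] give a later account of (c) for Polish $G$. They treat Polish targets through the closed graph theorem and the characteristic group of $h$, and follow Banakh for general targets. There is also a route to the Haar case through Fremlin's theorem that measurable maps from Radon measure spaces to metric spaces are almost continuous [F]; Noll [N] notes this for Kleppner's theorem. On that route Fremlin's theorem carries the difficulty.

### What is new

The proof below uses none of these results. Lemma 1, which has a two-paragraph proof, deals with the nonseparability of $H$ in all three cases. We work in $G$ itself and take no quotients. Parts (a) and (b) have one short common proof, and (b) answers Banakh's problem; I know of no earlier solution. The proof of (c) includes a complete proof of Rosendal's theorem. It adapts ideas of Christensen and Rosendal, which are credited where they occur.

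### Conventions and tools

A *neighbourhood* always means a neighbourhood of the identity $1$, not necessarily open. We write $A^k$ for the product of $k$ copies of a set $A$. Besides the existence of Haar measure, we use four textbook facts.

- **(T1)** For each neighbourhood $V$ in a topological group there is a continuous right-invariant pseudometric $d$ with $\{z:d(z,1)<2\}\subseteq V$ [HR, Theorem 8.2].
- **(T2)** If $S$ has finite positive left Haar measure, then $SS^{-1}$ is a neighbourhood (Steinhaus–Weil; see [Str]).
- **(T3)** In a Čech-complete group no nonempty open set is meagre (Baire's theorem [E, §3.9]). If $S$ is a nonmeagre subset with the Baire property, then $SS^{-1}$ is a neighbourhood (Pettis [P]).
- **(T4)** Radon probability measures on a compact Hausdorff space are determined by the integrals of continuous functions, and they form a weak\* compact set (Riesz and Banach–Alaoglu).

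## 2. A Borel Vitali set

A Vitali set picks one point from each coset of a subgroup. If we pick a small piece of each coset instead, the set can be made Borel. The well-ordering and shrinking device used here comes from Stone's proof that metric spaces are paracompact [Sto].

**Lemma 1.** *Let $\Lambda$ be a subgroup of a topological group $H$, and let $V$ be a neighbourhood in $H$. There is an $F_\sigma$ set $T\subseteq H$ with*
$$\Lambda T=H\qquad\text{and}\qquad TT^{-1}\cap\Lambda\subseteq V.$$

*Proof.* Take $d$ from (T1), let $D(y)=\{z:d(z,y)<1\}$, and well-order $H$ by $\prec$. Put
$$R_y=\bigcup_{y'\prec y}\Lambda D(y'),\qquad T=\bigcup_{y\in H}\bigl(D(y)\setminus R_y\bigr).$$
Given a coset $\Lambda z$, let $y$ be the first point for which $D(y)$ meets it. The coset misses $D(y')$ for $y'\prec y$, and hence misses $R_y$. It is contained in $R_{y'}$ for $y'\succ y$. Therefore $T\cap\Lambda z=D(y)\cap\Lambda z\neq\emptyset$, which gives $\Lambda T=H$. If $t,t'\in T$ and $t't^{-1}\in\Lambda$, then $t$ and $t'$ lie in one coset, and so in one ball $D(y)$. Thus $d(t't^{-1},1)=d(t',t)<2$, and $t't^{-1}\in V$.

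Each $R_y$ is open, so $T$ is the union of the closed sets
$$T_{y,n}=\{z:d(z,y)\le 1-\tfrac1n\}\setminus R_y\qquad(y\in H,\ n\ge1).$$
If $y'\prec y$, $z'\in T_{y',n}$ and $z\in T_{y,n}$, then $d(z,y')\ge1$, so $d(z,z')\ge 1/n$. Hence, for fixed $n$, an open ball of radius $1/(2n)$ meets at most one $T_{y,n}$. It follows that $\bigcup_yT_{y,n}$ is closed, and $T$ is $F_\sigma$. ∎

We use the lemma as follows. Let $\Gamma$ be a subgroup of $G$, let $V$ be a neighbourhood in $H$, and let $A=h^{-1}(V)$. Take $T$ for $\Lambda=h(\Gamma)$ and put $S=h^{-1}(T)$. Then
$$G=\Gamma S,\qquad SS^{-1}\cap\Gamma\subseteq A. \tag{1}$$
Each translate $\gamma S=h^{-1}(h(\gamma)T)$ is the preimage of a Borel set, so it is measurable in the same sense as $h$.

## 3. Proof of (a) and (b)

In all three cases of the theorem $G$ is Čech-complete. For the rest of the paper, write $G=\bigcap_{n\ge1}O_n$ with each $O_n$ open in a compact Hausdorff space $Z$. A bar denotes closure in $Z$, while a *closed* subset of $G$ means one closed in $G$.

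Fix closed symmetric neighbourhoods $N_n$ in $G$ with $N_{n+1}^2\subseteq N_n$ and $\overline{N_n}\subseteq O_n$. Then
$$K=\bigcap_nN_n=\bigcap_n\overline{N_n}$$
is a compact subgroup of $G$. By compactness of $Z$, every sequence with $x_n\in N_n$ has a cluster point in $K$.

In case (a), call a set *negligible* if it meets each compact set in a null set. In case (b), call it negligible if it is meagre. In both cases the negligible sets form a left-invariant $\sigma$-ideal containing no neighbourhood. By (T2) or (T3), $SS^{-1}$ is a neighbourhood whenever $S$ is measurable and not negligible.

It therefore suffices to show that $A=h^{-1}(V)$ is not negligible for any open neighbourhood $V$ in $H$. Indeed, $h^{-1}(VV^{-1})\supseteq AA^{-1}$ is then a neighbourhood for every such $V$, so $h$ is continuous.

Suppose that $A$ is negligible. Choose recursively
$$x_n\in N_n\setminus\bigcup_{m<n}x_mA.$$
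Let $\Gamma$ be the countable group generated by the $x_n$, and take $S$ as in (1). Countably many left translates of $S$ cover $G$, so $S$ is not negligible and $SS^{-1}$ is a neighbourhood. Since $(x_n)$ has a cluster point in $G$, there are $m<n$ with
$$x_m^{-1}x_n\in SS^{-1}\cap\Gamma\subseteq A.$$
This contradicts the choice of $x_n$, and proves (a) and (b). ∎

**Remark.** The same argument proves (b) for every metrizable group $G$ that is a Baire space, complete or not. Take $(N_n)$ to be a decreasing base at $1$.

## 4. Proof of (c)

### Random products

In place of Haar measure we use the distribution of a random product, an idea that goes back to Christensen [C]; see also [R1].

A *scheme* consists of closed symmetric neighbourhoods $U_0,U_1,\dots$ in $G$ and finite sets $E_1,E_2,\dots$ such that, for every $n\ge1$,
$$U_n^4\subseteq U_{n-1},\qquad U_n\subseteq N_n,\qquad \overline{P_{n-1}U_n^2}\subseteq O_n,\qquad 1\in E_n\subseteq U_n.$$
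Here $P_0=\{1\}$ and $P_n=E_1\cdots E_n$.

Schemes are built in the order $U_0,U_1,E_1,U_2,E_2,\dots$. Since $P_{n-1}$ is a finite subset of $O_n$, every sufficiently small $U_n$ satisfies the first three conditions. So we may prescribe $U_0$, and at stage $n$ we may take $E_n$ to be any finite subset of $U_n$ containing $1$.

**Lemma 2.** *For every scheme there is a Radon probability measure $\nu$ on $G$ with $\nu(U_0)=1$ and the following property. If $C\subseteq G$ is compact, $n\ge1$ and*
$$|E_n|\,\nu(C)>\nu(CU_{n-1}),$$
*then $axb,\ ax'b\in C$ for some $a\in P_{n-1}$, $b\in U_n$ and distinct $x,x'\in E_n$.*

The set $CU_{n-1}$ is closed, being the product of a compact set and a closed set.

*Proof.* Downward induction on $n$ gives $E_n\cdots E_m\subseteq U_n^2\subseteq U_{n-1}$ for $1\le n\le m$. So the increasing union $P=\bigcup_mP_m$ lies in $P_{n-1}U_n^2$ for every $n$. Hence $\overline P$ is a compact subset of $\bigcap_nO_n=G$. It contains every $E_n\cdots E_m$, because each $E_j$ contains $1$.

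Let $\mu_n$ be the uniform probability measure on $E_n$, and fix a free ultrafilter on $\mathbb N$. For $n\ge0$, let $\nu_n$ be the weak\* limit of the measures $\mu_{n+1}*\dots*\mu_m$ on $\overline P$, as $m\to\infty$ along this ultrafilter. It exists by (T4), and we regard it as a measure on $G$. Since $U_n$ is closed, $\nu_n(U_n)=1$.

Put $\nu=\nu_0$. Convolution with a finitely supported measure is a finite convex combination of translations, so it commutes with these limits, as one sees by integrating bounded continuous functions. Thus $\nu=\alpha*\mu_n*\nu_n$, where $\alpha=\mu_1*\dots*\mu_{n-1}$ is supported on $P_{n-1}$ (for $n=1$ it is the point mass at $1$). That is, for Borel $X\subseteq G$,
$$\nu(X)=\frac1{|E_n|}\iint\bigl|\{x\in E_n:axb\in X\}\bigr|\,d\alpha(a)\,d\nu_n(b).$$

Suppose the conclusion fails, and fix $a\in P_{n-1}$ and $b\in U_n$. The integrand for $X=C$ is then $0$ or $1$. If it is $1$, say $axb\in C$, then for every $x'\in E_n$
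$$ax'b=(axb)\,b^{-1}x^{-1}x'b\in CU_n^4\subseteq CU_{n-1},$$
so the integrand for $X=CU_{n-1}$ equals $|E_n|$. Integrating gives $\nu(CU_{n-1})\ge|E_n|\,\nu(C)$, contrary to the hypothesis. ∎

Now let $h$ be universally measurable. Let $V$ be any open symmetric neighbourhood in $H$, and put $A=h^{-1}(V)$, so that $1\in A=A^{-1}$. We show in three steps that $A^3$ is a neighbourhood. Since $A^3\subseteq h^{-1}(V^3)$, this proves (c).

### Step 1. There are finite sets $F,E\subseteq G$ such that $FAE$ has nonempty interior.

This is Vitali's argument again. Suppose there are no such sets. We build a scheme with $U_0=G$ and $|E_n|=n$.

At stage $n$, let $\Gamma_n$ be the finite set of products of at most $2n$ elements of $\bigcup_{j<n}(E_j\cup E_j^{-1})$, including the empty product $1$. Choose $E_n\subseteq U_n$ so that
$$c\,x'x^{-1}c^{-1}\notin A\qquad\text{for all }c\in\Gamma_n\text{ and distinct }x,x'\in E_n. \tag{2}$$
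To do this, start with $1$ and add points one at a time. As $A$ is symmetric, a new point $x'$ need only avoid the finitely many sets $c^{-1}Acx$ with $c\in\Gamma_n$ and $x$ already chosen. Their union contains the earlier points. By assumption it has empty interior, so it does not cover $U_n$.

Let $\nu$ be given by Lemma 2. Let $\Gamma$ be the countable group generated by all the $E_n$, and take $S$ as in (1). For some $\gamma\in\Gamma$, the set $\gamma S$ has positive $\nu$-measure, and so contains a compact set $C$ with $\nu(C)>0$.

For large $n$ we have both $n\,\nu(C)>1$ and $\gamma^{-1}P_{n-1}\subseteq\Gamma_n$. Lemma 2 gives $axb,\ ax'b\in\gamma S$ with $a\in P_{n-1}$ and distinct $x,x'\in E_n$. For $c=\gamma^{-1}a\in\Gamma_n$ we obtain
$$c\,x'x^{-1}c^{-1}=(cx'b)(cxb)^{-1}\in SS^{-1}\cap\Gamma\subseteq A,$$
which contradicts (2).

### Step 2. There is a finite set $E\subseteq G$ such that $A^2E$ has nonempty interior.

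This is a local form of the covering argument used in [RS, §2] to prove the compactness criterion of Solecki and Uspenskii.

Take $F,E$ as in Step 1 with $|F|$ minimal. After translating $E$ on the right, we may assume that $FAE$ contains an open neighbourhood $U$. Fix $f\in F$ and put $F'=F\setminus\{f\}$.

Suppose that $A^2E$ has empty interior. For each $e\in E$ choose $u_e\in U$ with $eu_e\notin A^2E=A^{-1}AE$. Then $fAeu_e$ is disjoint from $fAE$. Consider the neighbourhood
$$U'=U\cap\bigcap_{e\in E}Uu_e^{-1}.$$
A point $g\in U'$ lies either in $F'AE$ or in some $fAe$. In the second case $gu_e\in U\setminus fAE\subseteq F'AE$. Therefore
$$U'\subseteq F'A\Bigl(E\cup\bigcup_{e\in E}Eu_e^{-1}\Bigr),$$
which contradicts the minimality of $|F|$. This proves Step 2.

Steps 1 and 2 hold for every open symmetric $V$. Applying them with $V^2\subseteq W$ and translating on the right, we conclude:

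> $(*)$ For each neighbourhood $W$ in $H$ there is a finite set $E\subseteq G$ such that $h^{-1}(W)E$ is a neighbourhood in $G$.

### Step 3. $A^3$ is a neighbourhood.

We combine the usual proof of Steinhaus's theorem with Rosendal's observation that a finite cover controls conjugation ([R2]; see [RS, §2]).

By $(*)$, choose a finite set $E$ such that $AE$ is a neighbourhood. Choose an open symmetric neighbourhood $W$ in $H$ with $h(e)W^4h(e)^{-1}\subseteq V$ for all $e\in E$, and put $B=h^{-1}(W)$. Then $eB^4e^{-1}\subseteq A$ for $e\in E$, so
$$uB^4u^{-1}\subseteq A^3\qquad\text{for all }u\in AE. \tag{3}$$

Applying $(*)$ to $W$ and taking inverses gives a finite set $F$ such that $FB$ is a neighbourhood. The normalized Haar measure of the compact group $K$ from Section 3 is a Radon probability measure on $G$. Hence $h|_K$ is Haar measurable, and so continuous by (a). We can therefore choose a closed symmetric neighbourhood $U_0$ with
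$$U_0\subseteq AE\cap FB,\qquad U_0\cap K\subseteq B.$$

Suppose that $A^3$ is not a neighbourhood. Starting from $U_0$, build a scheme with $E_n=\{1,x_n\}$, where $x_n\in U_n\setminus A^3$. Let $\nu$ be given by Lemma 2. The set $L=\bigcap_nU_n$ is a closed subgroup contained in $U_0\cap K$, so it is compact and lies in $B$.

Since $\nu(U_0)=1$, some $fB$ with $f\in F$ contains a compact set $C_0$ of positive measure. Put $C=C_0L$. Then $C$ is compact, $\nu(C)>0$ and $C\subseteq fB^2$. Moreover,
$$\bigcap_nCU_n=CL=C.$$
Indeed, if $g$ lies in every $CU_n$, then the decreasing nonempty compact sets $C^{-1}g\cap U_n$ have a common point, and this point belongs to $L$.

It follows that $\nu(CU_{n-1})<2\nu(C)$ for some $n$. By Lemma 2 there are $a\in P_{n-1}$ and $b\in U_n\subseteq AE$ with $ab,\ ax_nb\in C$. Hence
$$b^{-1}x_nb=(ab)^{-1}(ax_nb)\in C^{-1}C\subseteq B^4.$$
By (3), $x_n\in A^3$, contrary to its choice. This proves (c) and completes the proof of the theorem. ∎
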